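\documentclass[final,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Dmu{D^{(\mu)}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}

\begin{document}

\title[Optimal recovery of the distributed fractional derivative]{Fractional diffusion: optimal stability and reconstruction for the distributed fractional derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distributed-order diffusion model is specified by a measure $\mu$ on the interval of orders $[0,1]$. Rundell and Zhang proved that a time trace of the solution determines a smooth $\mu$, and asked how stable this determination is and whether it can be made effective. We answer both questions, with sharp rates and for general measures.

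Suppose first that the medium is unknown. It may be fully nonlinear and time dependent, provided that the initial state is smooth and not at equilibrium at the sensor. From an arbitrarily short trace with error $\eps$, a semidefinite program recovers $\mu$, up to a natural gauge, with Wasserstein error $O(1/\ln(1/\eps))$. This rate cannot be improved even if the medium is known and the whole solution is observed for all time. We also find the optimal rates for smooth weights and prove H\"older stability for multi-term models.

For a known medium driven from the boundary, in any dimension and on any finite time interval, we show that the modulus of continuity of the inverse problem is
$(\frac\pi2+o(1))\ln\ln(1/\eps)/\ln(1/\eps)$.
On an infinite time interval it is of order $1/\ln(1/\eps)$.

\medskip
\noindent Keywords: distributed-order fractional diffusion, inverse problem, optimal stability, unknown medium, moment problem.

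\medskip
\noindent AMS subject classifications: 35R30, 35R11, 26A33, 44A60, 35D40.
\end{abstract}
\maketitle

\section{Introduction}

A random walker whose waiting times have finite mean, and whose jumps have finite variance, is described on large scales by the heat equation. If the waiting times have a tail of order $t^{-\alpha}$ with $0<\alpha<1$, the walker spreads more slowly, and the time derivative is replaced by the Djrbashian--Caputo derivative
\[
\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-\tau)^{-\alpha}u'(\tau)\,d\tau .
\]
A material with traps of many kinds has no single exponent. One then averages over the order \cite{CGS,Koch08}, which gives
\begin{equation}\label{eq:Dmu}
\Dmu u=\int_{[0,1]}\partial_t^\alpha u\;d\mu(\alpha),
\qquad \partial_t^0u=u-u(0),\quad \partial_t^1u=u'.
\end{equation}
Finite sums of point masses give the multi-term models, and measures with a density give the distributed models proper. In either case $\mu$ has to be inferred from measurements, the simplest being the history $h(t)$ of the solution at one sensor.

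Uniqueness for this inverse problem has been studied in several settings. Rundell and Zhang \cite{RZ} proved it for $C^1$ weights on an interval driven from one end, with data for all $t>0$. Li, Luchko and Yamamoto \cite{LLuY} treated an initial excitation. Li, Fujishiro and Li \cite{LFL} treated boundary excitation in up to three dimensions on a finite time interval, for finitely oscillating weights. In an unknown linear medium, Jin and Kian recovered the orders of a multi-term model \cite{JK21} and the two ends of the support of a continuous weight \cite{JK23}.

Much less is known about data with errors. The closing remark of \cite{RZ} raises the questions of stability and of effective recovery, and stability is also listed as open in the survey \cite{LLY}. There are now estimates for a single order, due to Li, Huang and Yamamoto \cite{LHY} and, with a partly unknown source, to Ashurov and Yamamoto \cite{AY}. Small-time formulas recover certain scalar parameters of multi-term models, including semilinear ones \cite{HPSV,SV}. Weights have been computed by Tikhonov regularization \cite{LSY}. We know of no stability estimate for an infinite-dimensional family of measures $\mu$, even for the heat operator on an interval.

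The purpose of this paper is to find the exact degree of ill-posedness of the problem. Let $\eps$ be the error in the data and put
\[
L=\ln(1/\eps).
\]
We compare measures in the Wasserstein distance $W_1$, which applies to point masses and densities alike.

Our first result concerns a medium about which almost nothing is known. We assume that
\[
\Dmu u=\cF(x,t,u,\nabla u,\nabla^2u)
\]
holds in a ball around the sensor, with $\cF$ and the initial value unknown and subject to bounds on their regularity. The domain and the boundary conditions play no role. The essential hypothesis is that the right-hand side is nonzero at the sensor at $t=0$. A multiple of $\mu$ and a mass at $\alpha=0$ can be absorbed into $\cF$, so the object to be recovered is the probability measure $\mu^\sharp$ proportional to $\alpha^2\,d\mu$. Theorem~\ref{thm:main} shows that two such models whose traces differ by $\eps$ in $L^1(0,T)$ satisfy
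\[
W_1(\mu_1^\sharp,\mu_2^\sharp)\le C/L .
\]
It also gives a reconstruction with this accuracy. The reconstruction is a semidefinite feasibility problem with $O(L)$ unknowns, and no differential equation has to be solved. If the orders are bounded away from zero, the error is $O(L^{-l})$ in $L^2$ for $C^l$ weights, and a power of $\eps$ for multi-term models. By Theorem~\ref{thm:optimal} the logarithmic rates cannot be improved even by an observer who knows the medium and sees the entire solution for all time.

Our second result concerns the experiment of \cite{RZ}, in which a known medium is at rest and is driven from the boundary. Let $\omega_T(\eps)$ be the largest $W_1$ distance between two probability measures whose traces differ by at most $\eps$ in $L^2(0,T)$. Theorem~\ref{thm:boundary} states that
\[
\omega_T(\eps)=\Bigl(\frac\pi2+o(1)\Bigr)\frac{\ln L}{L}\quad (T<\infty),
\qquad\qquad \omega_\infty(\eps)\asymp\frac1L .
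\]
The constant $\pi/2$ does not depend on the dimension, the domain, the coefficients, the sensor, the input or $T$.

Both results come from a reduction to the Hausdorff moment problem. The use of small times to separate the order from the medium is familiar from \cite{HNWY,JK21,JK23}, and the sampling of $\int z^\alpha d\mu$ along a sequence of points $z$ appears in \cite{RZ}. Here barriers take the place of eigenfunction expansions. In an unknown medium the moments are obtained only up to errors that are \emph{bounded, not small}, and the main point is that $n$ such moments still locate the measure to within $O(1/n)$. The passage from accurate moments to Wasserstein and $L^2$ errors follows known arguments \cite{Tal,KV,WY}.

Section~\ref{sec:prelim} contains preliminary material, Section~\ref{sec:trace} represents the trace for small time, and Section~\ref{sec:moments} contains the lemmas on moments. The two inverse problems are solved in Sections~\ref{sec:unknown} and~\ref{sec:boundary}. The classical approximation theorems that we use are stated in the appendix.

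\section{Preliminary material}\label{sec:prelim}

For a finite signed measure $\nu$ on $[0,1]$ we write $\|\nu\|$ for the total variation and put
\[
m_k(\nu)=\int\alpha^k\,d\nu,\qquad
\Phi_\nu(z)=\int z^\alpha\,d\nu,\qquad
\|\nu\|_*=\sup_{k\ge0}2^{-k}|m_k(\nu)| .
\]
We abbreviate $\Phi_\mu$ and $\Phi_{\mu_j}$ to $\Phi$ and $\Phi_j$, and identify a density with its measure. For probability measures,
\[
W_1(\mu_1,\mu_2)=\sup_{\operatorname{Lip}f\le1}\int f\,d(\mu_1-\mu_2)
=\int_0^1\bigl|(\mu_1-\mu_2)([0,\alpha])\bigr|\,d\alpha .
\]
For a positive measure $\sigma$ with $m_2(\sigma)>0$ let $d\sigma^\sharp=\alpha^2\,d\sigma/m_2(\sigma)$. A hat denotes the Laplace transform, and $C,c$ are positive constants that may change from line to line. We fix $a\in(0,1)$.

\begin{assumption}\label{ass:mu}
$\mu$ is a Borel probability measure on $[0,1]$ with $m_1(\mu)\ge a$. The set of these measures is denoted by $\cP_a$.
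\end{assumption}

After division by its mass, every positive measure that is not concentrated at $0$ belongs to some $\cP_a$.

\begin{lemma}\label{lem:Phi}
Let $\mu,\mu_1,\mu_2\in\cP_a$.
\begin{itemize}
\item[(1)] $z^a\le\Phi(z)\le z$ for $z\ge1$.
\item[(2)] If $\re z\ge0$ and $z\neq0$, the segment joining $\Phi_1(z)$ to $\Phi_2(z)$ lies in $\{\re s\ge0\}$. If also $|z|\ge1$, then $|s|\ge|z|^a/\sqrt2$ on this segment.
\end{itemize}
\end{lemma}

\begin{proof}
The lower bound in (1) is Jensen's inequality, and the upper bound is clear. For (2) we may assume $\im z\ge0$. Each $z^\alpha$ then lies in the closed first quadrant, and $\re z^\alpha+\im z^\alpha\ge|z|^\alpha$. Integrate this and use (1).
\end{proof}

\subsection{Some distributed-order ODEs}
Let $\mathcal T$ be the set of functions in $C^1(0,\infty)\cap W^{1,1}_{\rm loc}[0,\infty)$. For $k\in\mathcal T$,
\[
\Dmu k=\mu(\{1\})k'+\eta*k',\qquad
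\eta(t)=\int_{[0,1)}\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\,d\mu(\alpha).
\]
This function is continuous for $t>0$. When $k'$ has a Laplace transform, that of $\Dmu k$ is $\Phi(z)(\hat k(z)-k(0)/z)$. The functions in the next lemma are those of Kochubei \cite{Koch08,Koch11}. We need bounds that are uniform over $\cP_a$.

\begin{lemma}\label{lem:k}
Let $\mu\in\cP_a$ and $\lambda>0$. There are nonnegative functions $k_1,k_2,E(\cdot;\lambda)\in\mathcal T$ with
\[
\hat k_j=\frac1{z\Phi^j},\qquad \hat E=\frac{\Phi}{z(\Phi+\lambda)},
\]
such that $k_1(0)=k_2(0)=0$, $E(0;\lambda)=1$, $E\le1$ and
\[
\Dmu k_1=1,\qquad \Dmu k_2=k_1,\qquad \Dmu E=-\lambda E\qquad(t>0).
\]
Moreover $k_2\le k_1^2$, and $t/2\le k_1(t)\le e\,t^a$ for $0<t\le1$.
\end{lemma}

\begin{proof}
$\Phi$ and $\Phi/(\Phi+\lambda)$ are complete Bernstein functions, so $1/\Phi$ and $\Phi/(z(\Phi+\lambda))$ are Stieltjes functions \cite[Chapters 6, 7]{SSV}. Both vanish at infinity. They are therefore the transforms of locally integrable, completely monotone functions $\kappa$ and $E$, and $E(0+)=\lim_{z\to\infty}z\hat E=1$. Put $k_1=1*\kappa$ and $k_2=\kappa*k_1$. The equations follow by taking transforms.

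Since $k_1$ increases, $k_2\le k_1^2$ and $\hat k_1(z)\ge k_1(t)e^{-zt}/z$. The choice $z=1/t$ gives $k_1(t)\le e/\Phi(1/t)\le et^a$. Integrating $\Dmu k_1=1$ gives
\[
t=\mu(\{1\})k_1(t)+(\eta*k_1)(t)\le k_1(t)\int\frac{t^{1-\alpha}}{\Gamma(2-\alpha)}\,d\mu\le2k_1(t). \qedhere
\]
\end{proof}

\section{Representation of the trace for small time}\label{sec:trace}

In this section $0<T<\infty$. The inverse problem of Section~\ref{sec:unknown} will use only the following property of the data.

\begin{definition}\label{def:adm}
Let $K\ge1$ and $\mu\in\cP_a$. A function $h\in L^1(0,T)$ is a $K$-admissible trace for $\mu$ if there are real numbers $h_0$ and $v_0$, with $K^{-1}\le|v_0|\le K$, such that
\begin{equation}\label{eq:adm}
\Bigl|\,z\int_0^Te^{-zt}h(t)\,dt-h_0-\frac{v_0}{\Phi(z)}\Bigr|\le\frac K{\Phi(z)^2}
\qquad\text{for all } z\ge1 .
\end{equation}
\end{definition}

\subsection{Linear media}
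Let $A\ge\lambda_1>0$ be self-adjoint in a real Hilbert space $X$. The solution of
\begin{equation}\label{eq:linear}
\Dmu u+Au=0,\qquad u(0)=u_0,
\end{equation}
is $u(t)=E(t;A)u_0$. Let $\cO$ be a bounded linear functional on $X$. If $A$ is a smooth elliptic operator and $X$ is the domain of a high power of $A$, then $\cO$ may be a point value or a boundary flux, as in \cite{JK23}.

\begin{lemma}\label{lem:linear}
Let $\mu\in\cP_a$, $u_0\in D(A^2)$ and $\cO(Au_0)\ne0$. Then $h=\cO(u)$ is $K$-admissible, where $K$ depends only on $T$, on upper bounds for $\|\cO\|$, $\|u_0\|$, $\|A^2u_0\|$, and on a lower bound for $|\cO(Au_0)|$.
\end{lemma}

\begin{proof}
We have $z\hat u=u_0-\Phi^{-1}Au_0+\Phi^{-1}(\Phi+A)^{-1}A^2u_0$. Since $\|u(t)\|\le\|u_0\|$, truncating the transform at $T$ adds an error of at most $Ce^{-zT}\le Cz^{-2}\le C\Phi(z)^{-2}$.
\end{proof}

\subsection{Nonlinear and time-dependent media}
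Let $B$ be the open unit ball of $\mathbb R^d$, with the sensor at the origin. Any other ball is reduced to this one by a change of scale. Write $J\psi=(\psi,\nabla\psi,\nabla^2\psi)$ and $|J\psi|=|\psi|+|\nabla\psi|+|\nabla^2\psi|$, with the operator norm on matrices. We consider
\begin{equation}\label{eq:nonlinear}
\Dmu u=\cF(x,t,Ju)\quad\text{in }B\times(0,T],\qquad u(\cdot,0)=u_0 .
\end{equation}
No boundary condition is imposed. Solutions are understood in the viscosity sense, adapted from \cite{GN,Namba}. A test function is a finite sum of products $\psi(x)k(t)$ with $\psi\in C^2(\overline B)$ and $k\in\mathcal T$.

\begin{definition}\label{def:sol}
A function $u\in C(\overline B\times[0,T])$ with $u(\cdot,0)=u_0$ solves \eqref{eq:nonlinear} if the following holds. Whenever a test function $W$ satisfies $W\ge u$ on $\overline B\times[0,t_*]$, with equality at a point $(x_*,t_*)\in B\times(0,T]$, we have $\Dmu W\le\cF(x,t,JW)$ at that point. The same is required with both inequalities reversed.
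\end{definition}

Suppose that $\cF$ is nondecreasing in the Hessian. Then every classical solution, of class $C^2$ in $x$ and $C^1(0,T]\cap W^{1,1}(0,T)$ in $t$, is a solution in this sense. Indeed, for $w=(u-W)(x_*,\cdot)$ we have $w'(t_*)\ge0$ and, for $0\le\alpha<1$,
\[
\Gamma(1-\alpha)\,\partial_t^\alpha w(t_*)=-t_*^{-\alpha}w(0)-\alpha\int_0^{t_*}(t_*-\tau)^{-1-\alpha}w(\tau)\,d\tau\ge0 .
\]
This is the extremum principle of Luchko \cite{Lu}.

\begin{assumption}\label{ass:F}
Put $v(x)=\cF(x,0,Ju_0(x))$. There are $M,\Lambda\ge1$ such that $u_0,v\in C^2(\overline B)$,
\[
|u|\le M,\qquad |Ju_0|\le M,\qquad |Jv|\le M,\qquad |v(0)|\ge1/M,
\]
and
\[
|\cF(x,t,Y)-\cF(x,0,Y')|\le\Lambda(t+|Y-Y'|)\qquad\text{for }|Y|,|Y'|\le50M .
\]
\end{assumption}

For smooth $\cF$ and $u_0\in C^4(\overline B)$, the assumption holds for some $M$ and $\Lambda$ as soon as $v(0)\ne0$. It covers drift, reaction terms, sources, quasilinear diffusion and Hamilton--Jacobi equations, all with time-dependent coefficients.

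\begin{theorem}[Representation of the trace]\label{thm:trace}
Let $\mu\in\cP_a$ and let $u$ solve \eqref{eq:nonlinear} under Assumption~\ref{ass:F}. Put $h(t)=u(0,t)$, $R=17\Lambda+1$ and $\tau=\min\{1,T,(eR)^{-1/a}\}$. Then
\begin{equation}\label{eq:trace}
|h(t)-h(0)-v(0)k_1(t)|\le2MR^2k_2(t),\qquad0\le t\le\tau .
\end{equation}
Consequently $h$ is $K$-admissible, with $K$ depending only on $a,T,M,\Lambda$.
\end{theorem}

\begin{proof}
For $0<\delta\le1$ define the test functions $W^\pm=u_0+vk_1\pm\Psi$, where
\[
\Psi=2M\bigl(|x|^4+R|x|^2k_1+R^2k_2\bigr)+\delta(1+Rk_1).
\]
By Lemma~\ref{lem:k},
\begin{equation}\label{eq:DW}
\Dmu W^\pm-v=\pm\bigl[\,2M(R|x|^2+R^2k_1)+\delta R\,\bigr].
\end{equation}
For $t\le\tau$ the same lemma gives $Rk_1\le1$, $R^2k_2\le Rk_1$ and $t\le2k_1$. On $\overline B$ we have $|J(|x|^4)|\le17|x|^2$ and $|J(|x|^2)|\le5$. Hence
\[
|J(W^\pm-u_0)|\le Mk_1+2M(17|x|^2+6Rk_1)+2\delta\le49M,
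\]
and Assumption~\ref{ass:F} yields
\[
|\cF(x,t,JW^\pm)-v(x)|\le\Lambda\bigl[\,2M(17|x|^2+8Rk_1)+2\delta\,\bigr].
\]
The right-hand side is strictly smaller than the bracket in \eqref{eq:DW}. Therefore, in $B\times(0,\tau]$,
\begin{equation}\label{eq:strict}
\Dmu W^+>\cF(x,t,JW^+),\qquad \Dmu W^-<\cF(x,t,JW^-).
\end{equation}

At $t=0$ we have $W^-<u<W^+$. The same holds on $|x|=1$, where $\Psi>2M+Mk_1\ge|u-u_0-vk_1|$. If $u$ met $W^+$ or $W^-$ in $\overline B\times[0,\tau]$, it would do so for a first time $t_*>0$ at a point of $B$. Definition~\ref{def:sol} would then contradict \eqref{eq:strict}. Thus $W^-<u<W^+$ throughout. Setting $x=0$ and letting $\delta\to0$ proves \eqref{eq:trace}.

Now extend $h$ by zero for $t>T$. For $t>\tau$ the left-hand side of \eqref{eq:trace} is at most $2M+Mk_1(t)$. Since $\hat k_1(1)=1$, taking transforms gives, for $z\ge1$,
\[
\Bigl|z\hat h(z)-h(0)-\frac{v(0)}{\Phi(z)}\Bigr|\le\frac{2MR^2}{\Phi(z)^2}+3Mze^{-(z-1)\tau}.
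\]
The last term is at most $Cz^{-2}\le C\Phi(z)^{-2}$.
\end{proof}

\section{Moments of the distributed coefficient}\label{sec:moments}

The numbers $\Phi_\nu(2^j)$ are the moments of $\nu$ in the variable $2^\alpha\in[1,2]$. The first lemma shows what can be deduced when $n$ of them are merely bounded.

\begin{lemma}\label{lem:bounded}
Let $n\ge1$, and let $\nu$ be a signed measure on $[0,1]$ with $\|\nu\|\le1$ and $|\Phi_\nu(2^j)|\le1$ for $0\le j\le n$. If $|f|\le1$ and $\operatorname{Lip}f\le1$, then
\[
\Bigl|\int\alpha^2f(\alpha)\,d\nu\Bigr|\le\frac Cn
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The function $y(\alpha)=(2^\alpha+2^{-\alpha})/2$ maps $[0,1]$ onto $[1,\frac54]$. Define $f_1$ on $[-\frac54,\frac54]$ by $f_1(y(\alpha))=\alpha^2f(\alpha)$ and $f_1=0$ on $[-\frac54,1]$. Since $y'(\alpha)\ge(\ln2)^2\alpha$ and $|(\alpha^2f)'|\le3\alpha$, we have $\operatorname{Lip}f_1\le C$.

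Put $f_2(\vartheta)=f_1(\frac54\cos\vartheta)$, and let $\mathcal K_n$ be the kernel of Theorem~\ref{thm:jackson}(3). Then $(\mathcal K_n*f_2)(\vartheta)=P(\frac54\cos\vartheta)$ for a polynomial $P$ of degree at most $n$, and
\begin{equation}\label{eq:Pf}
|P-f_1|\le C/n\quad\text{on }[-\tfrac54,\tfrac54].
\end{equation}

Suppose that $y=\frac54\cos\vartheta\in[-1,1]$. Then $f_2(\vartheta-t)=0$ for $|t|\le\frac45(1-y)$. For other $t$ we have $|f_2(\vartheta-t)|\le C|t|$ and $|f_2'(\vartheta-t)|\le C$. The decay of $\mathcal K_n$ and the inequality $|\sin\vartheta|\ge\frac35$ give
\[
|P(y)|\le\frac{C}{n(1+n(1-y))^2},\qquad |P'(y)|\le\frac C{(1+n(1-y))^3}.
\]
Write $Q(\varphi)=P(\cos\varphi)=\sum_{j=0}^nc_j\cos j\varphi$. For $|\varphi|\le\pi$ it follows that
\[
|Q(\varphi)|\le Cn^{-1}(1+n\varphi^2)^{-2},\qquad |Q'(\varphi)|\le C|\varphi|(1+n\varphi^2)^{-3}.
\]
Thus $\|Q\|_{L^2}^2+n^{-1}\|Q'\|_{L^2}^2\le Cn^{-5/2}$. By the Cauchy--Schwarz inequality and Parseval's identity,
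\[
\sum_j|c_j|\le\Bigl(\sum_j\frac1{1+j^2/n}\Bigr)^{1/2}\Bigl(\sum_j(1+j^2/n)c_j^2\Bigr)^{1/2}\le Cn^{1/4}n^{-5/4}=\frac Cn .
\]

The $c_j$ are the Chebyshev coefficients of $P$, so $P(y(\alpha))=\frac12\sum_jc_j(2^{j\alpha}+2^{-j\alpha})$. Since $|\Phi_\nu(2^j)|\le1$ and $|\Phi_\nu(2^{-j})|\le\|\nu\|\le1$, we obtain $|\int P(y(\alpha))\,d\nu|\le C/n$. Together with \eqref{eq:Pf} this proves the lemma.
\end{proof}

Let $I\subset[0,1]$ be an interval and let $p=\sum p_kx^k$ have degree at most $n$. Theorem~\ref{thm:bernstein} and Cauchy's estimate on the circle $|x|=4$ give
\begin{equation}\label{eq:coeff}
\sum_k2^k|p_k|\le2\,(20/|I|)^n\,\|p\|_{L^\infty(I)} .
\end{equation}

\begin{lemma}\label{lem:star}
Let $\nu$ be a signed measure on $[0,1]$ with $\|\nu\|\le1$.
\begin{itemize}
\item[(1)] If $\nu$ is supported in $[a,1]$ and $|\Phi_\nu(2^j)|\le1$ for $0\le j\le n$, then $\|\nu\|_*\le Ce^{-cn}$, where $C$ and $c$ depend only on $a$.
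\item[(2)] If $0<\delta\le1$ and $|\Phi_\nu(2^{-j})|\le2^j\delta$ for all $j\ge0$, then $\|\nu\|_*\le C\delta^c$ with absolute constants $C$ and $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\rho=2^{a/2}$ and $S=\{|x|\le\rho\}\cup[2^a,2]\subset\mathbb C$. Consider the function equal to $0$ near the disc and to $(\log_2x)^k$ near the interval. It is holomorphic and bounded by $2^k$ in a neighborhood of $S$ that does not depend on $k$. By Theorem~\ref{thm:walsh} it is within $C2^ke^{-cn}$ on $S$ of a polynomial $p$ of degree at most $n$. Cauchy's estimate on the disc gives $|p_j|\le C2^ke^{-cn}\rho^{-j}$. Hence
\[
|m_k(\nu)|\le C2^ke^{-cn}+\sum_j|p_j|\,|\Phi_\nu(2^j)|\le C2^ke^{-cn}.
\]

(2) Approximate $(-\log_2x)^k$ on $S=[\frac12,1]$ in the same way. Then $\|p\|_{L^\infty(S)}\le C2^k$, and \eqref{eq:coeff} gives $2^{-k}|m_k(\nu)|\le C(e^{-cn}+40^n\delta)$. Choose $n$ with $40^n$ comparable to $\delta^{-1/2}$.
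\end{proof}

The next lemma converts bounds on moments into the usual distances. Its three parts are essentially known; see \cite{KV}, \cite{Tal} and \cite{WY} respectively.

\begin{lemma}\label{lem:convert}
Let $\nu=\mu_1-\mu_2$, with $\mu_1,\mu_2$ positive measures on $[0,1]$ and $\|\nu\|_*\le\delta\le\frac12$.
\begin{itemize}
\item[(1)] If $\mu_1,\mu_2$ are probability measures, then for every $n$
\begin{equation}\label{eq:favard}
W_1(\mu_1,\mu_2)\le\frac\pi{2(n+1)}+4\cdot20^n\max_{k\le n}2^{-k}|m_k(\nu)| .
\end{equation}
In particular $W_1(\mu_1,\mu_2)\le C/\ln(1/\delta)$.
\item[(2)] If $\nu$ is supported in an interval $I$, with a density satisfying $\|\nu\|_{C^l(I)}\le K$, $l\ge1$, then $\|\nu\|_{L^2(I)}\le C(\ln(1/\delta))^{-l}$, where $C=C(I,K,l)$.
\item[(3)] If $\mu_1,\mu_2$ are probability measures and $\mu_1$ is supported at $m$ points, then $W_1(\mu_1,\mu_2)\le C_m\delta^{1/(2m)}$.
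\end{itemize}
\end{lemma}

\begin{proof}
In (1) and (3) let $\operatorname{Lip}f\le1$ and $f(0)=0$.

(1) Theorem~\ref{thm:jackson}(1) gives $p$ with $|f-p|\le\pi/(4(n+1))$, and so $|p|\le2$, on $[0,1]$. Now \eqref{eq:favard} follows from \eqref{eq:coeff} and $\|\nu\|\le2$. For the last assertion take $20^n$ comparable to $\delta^{-1/2}$.

(2) Take $p$ of degree at most $n$ with $|\nu-p|\le Cn^{-l}$ on $I$. By \eqref{eq:coeff},
\[
\|\nu\|_{L^2}^2=\int\nu(\nu-p)+\int\nu p\le Cn^{-l}\|\nu\|_{L^2}+C(20/|I|)^n\delta .
\]
Choose $(20/|I|)^n$ comparable to $\delta^{-1/2}$.

(3) Extend $f$ by constants and mollify it at a scale $r\le1$. The result $f_r$ satisfies $|f-f_r|\le r$ and $|f_r^{(k)}|\le C_kr^{1-k}$ for $k\ge1$. Let $\alpha_1,\dots,\alpha_m$ carry $\mu_1$, and put $\Pi=\prod(\alpha-\alpha_i)^2$. Let $p$ be the Hermite interpolant of $f_r$ with these points as double nodes. By Newton's formula its coefficients are at most $Cr^{1-2m}$, and $|f_r-p|\le Cr^{1-2m}\Pi$. Also $\int\Pi\,d(\mu_1+\mu_2)=-\int\Pi\,d\nu\le C\delta$. Hence $|\int f\,d\nu|\le2r+Cr^{1-2m}\delta$, and we take $r=\delta^{1/(2m)}$.
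\end{proof}

The lower bounds will use the following perturbations.

\begin{lemma}\label{lem:osc}
Let $I\subset[0,1]$ be an interval. For each $N\ge1$ there is $\psi_N\in C_c^\infty(\operatorname{int}I)$ with $m_k(\psi_N)=0$ for $k<N$, and
\[
|\psi_N|\le1,\qquad |\psi_N^{(l)}|\le C_lN^l,\qquad \|\psi_N\|_{L^2}\ge c,\qquad
\int_0^1\Bigl|\int_0^\alpha\psi_N\Bigr|\,d\alpha\ge\frac cN .
\]
The constants do not depend on $N$. In particular $\|\psi_N\|_*\le2^{-N}$.
\end{lemma}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $|\chi|\le1$ and $\int\chi=0$. Divide $I$ into $2N$ equal intervals, and let $\chi_i$ be $\chi$ transplanted affinely to the $i$th one. The vectors $(c_i)\in[-1,1]^{2N}$ for which the first $N$ moments of $\sum c_i\chi_i$ vanish form a nonempty polytope. At a vertex, at least $N$ of the $c_i$ equal $\pm1$. Let $\psi_N=\sum c_i\chi_i$ for such a vertex. The $\chi_i$ have disjoint supports, and so do their primitives, which gives all the estimates.
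\end{proof}

\section{Determining $\mu$ in an unknown medium}\label{sec:unknown}

Replacing $\mu$ by $b_1\mu+b_2\delta_0$ and $\cF$ by $b_1\cF+b_2(u-u_0)$ does not change the solutions of \eqref{eq:nonlinear}. So at most the restriction of $\mu$ to $(0,1]$ can be found, up to a factor. This is exactly the information contained in $\mu^\sharp$.

\subsection{Reconstruction and stability}
Let $I$ be either $[0,1]$ or $[a,1]$, and suppose that $\mu\in\cP_a$ is known to be supported in $I$. Let $h$ be a $K$-admissible trace for $\mu$, and suppose we are given $h^\eps$ with $\|h^\eps-h\|_{L^1(0,T)}\le\eps<1$. Put
\[
H^\eps(z)=z\int_0^Te^{-zt}h^\eps(t)\,dt,\qquad
j_0=\bigl\lceil a^{-1}\log_2(10K^2)\bigr\rceil,\qquad
n=2\Bigl\lfloor\frac a8\log_2\frac1\eps\Bigr\rfloor,
\]
and
\[
G_j=\bigl|H^\eps(2^j)-H^\eps(\eps^{-1/2})\bigr|^{-1}.
\]
The reconstruction consists in finding any positive measure $\sigma$ on $I$ with
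\begin{equation}\label{eq:program}
\sigma(I)\le K,\qquad \Bigl|\int2^{j\alpha}\,d\sigma-G_j\Bigr|\le10K^3\quad(j_0\le j\le n).
\end{equation}
By Theorem~\ref{thm:hausdorff} this is a semidefinite feasibility problem for the $n+1$ moments of $\sigma$ in the variable $2^\alpha$. One may take $\sigma$ to have at most $n/2+1$ atoms.

\begin{lemma}\label{lem:feasible}
If $n\ge j_0$, the numbers $G_j$ in \eqref{eq:program} are finite and $\mu/|v_0|$ is a solution of \eqref{eq:program}.
\end{lemma}

\begin{proof}
The error in the data changes $z\int_0^Te^{-zt}h\,dt$ by at most $z\eps$. By \eqref{eq:adm} and Lemma~\ref{lem:Phi},
\[
|H^\eps(\eps^{-1/2})-h_0|\le\eps^{1/2}+2K\eps^{a/2}\le3K\eps^{a/2}.
\]
Let $z=2^j$ with $j_0\le j\le n$. Then $z\le\eps^{-a/4}$, so $z\eps\le\eps^{a/2}\le z^{-2}\le\Phi(z)^{-2}$. Hence $\Delta=H^\eps(z)-H^\eps(\eps^{-1/2})$ satisfies
\[
\Bigl|\Delta-\frac{v_0}{\Phi(z)}\Bigr|\le\frac{5K}{\Phi(z)^2}.
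\]
Since $\Phi(z)\ge z^a\ge10K^2$, this implies $|\Delta|\ge|v_0|/(2\Phi(z))$. Therefore
\[
\Bigl|G_j-\frac{\Phi(z)}{|v_0|}\Bigr|\le\frac{5K}{\Phi(z)^2}\cdot\frac{2\Phi(z)^2}{v_0^2}\le10K^3 .
\]
Finally, the mass of $\mu/|v_0|$ is at most $K$.
\end{proof}

We can now prove the first main result. By Theorem~\ref{thm:trace} and Lemma~\ref{lem:linear} it applies to both \eqref{eq:nonlinear} and \eqref{eq:linear}.

\begin{theorem}[Reconstruction and stability in an unknown medium]\label{thm:main}
There are $\eps_0,C,\theta>0$, depending only on $a$ and $K$, such that the following holds for $0<\eps\le\eps_0$ and $L=\ln(1/\eps)$.
\begin{itemize}
\item[(1)] Problem \eqref{eq:program} has a solution, and every solution $\sigma$ satisfies
\[
W_1(\sigma^\sharp,\mu^\sharp)\le C/L .
\]
If $I=[a,1]$, then also $\|\sigma/\sigma(I)-\mu\|_*\le C\eps^\theta$.
\item[(2)] Let $h_1,h_2$ be $K$-admissible traces for $\mu_1,\mu_2\in\cP_a$, possibly arising from different equations, dimensions and initial values. If $\|h_1-h_2\|_{L^1(0,T)}\le\eps$, then
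\[
W_1(\mu_1^\sharp,\mu_2^\sharp)\le C/L .
\]
If both measures are supported in $[a,1]$, then also $\|\mu_1-\mu_2\|_*\le C\eps^\theta$.
\end{itemize}
\end{theorem}

\begin{proof}
Existence is Lemma~\ref{lem:feasible}. Put $\nu=\sigma-\mu/|v_0|$. Then $\|\nu\|\le2K$, and $|\Phi_\nu(2^j)|\le20K^3$ for $j_0\le j\le n$. For $j<j_0$ we have trivially $|\Phi_\nu(2^j)|\le2^{j_0+1}K$. Lemma~\ref{lem:bounded} therefore applies to a fixed multiple of $\nu$.

With $f=1$ it gives $|m_2(\nu)|\le C/n$. As $m_2(\mu)\ge a^2$, it follows that $m_2(\sigma)>0$ for small $\eps$. We have the identity
\[
\sigma^\sharp-\mu^\sharp=\frac{|v_0|}{m_2(\mu)}\bigl(\alpha^2\nu-m_2(\nu)\,\sigma^\sharp\bigr).
\]
Test it against $f$ with $\operatorname{Lip}f\le1$ and $f(0)=0$. Lemma~\ref{lem:bounded} gives $W_1(\sigma^\sharp,\mu^\sharp)\le C/n\le C/L$.

If $I=[a,1]$, Lemma~\ref{lem:star}(1) gives $\|\nu\|_*\le Ce^{-cn}\le C\eps^\theta$, and we use
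\[
\frac\sigma{\sigma(I)}-\mu=|v_0|\Bigl(\nu-m_0(\nu)\frac\sigma{\sigma(I)}\Bigr).
\]
This proves (1).

For (2), regard $h^\eps=h_1$ as noisy data for both models. The same $\sigma$ then satisfies (1) for $\mu_1$ and for $\mu_2$, and the triangle inequality completes the proof.
\end{proof}

Lemma~\ref{lem:convert} now gives the following.

\begin{corollary}\label{cor:rates}
In Theorem~\ref{thm:main}(2) let $\mu_1,\mu_2$ be supported in $[a,1]$. Then $W_1(\mu_1,\mu_2)\le C/L$. If both have densities with a given bound in $C^l[a,1]$, then
\[
\|\mu_1-\mu_2\|_{L^2(a,1)}\le CL^{-l}.
\]
If $\mu_1$ is an $m$-term model and $\mu_2$ is arbitrary, then $W_1(\mu_1,\mu_2)\le C_m\eps^{\theta/(2m)}$.
\end{corollary}

\begin{remark}
Two hypotheses in Assumption~\ref{ass:F} cannot be relaxed. If $v(0)=0$ were allowed, a steady state would give the same trace for every $\mu$. Lipschitz dependence on $t$ cannot be replaced by H\"older dependence with any exponent $\gamma<1$. Indeed, $u=t$ solves $\Dmu u=1$ for $\mu=\delta_1$, and it solves $\Dmu u=\frac12(1+t^\gamma/\Gamma(1+\gamma))$ for $\mu=\frac12(\delta_1+\delta_{1-\gamma})$.
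\end{remark}

\subsection{Optimality}
Put $\theta_0=a/(4+2a)$.

\begin{lemma}\label{lem:forward}
Let $F$ be holomorphic near $\{\re s\ge0\}$, with $|F'(s)|\le b$ and $|sF(s)|\le b$ on that set. Let $\mu_1,\mu_2\in\cP_a$ coincide on $[0,a)$. For $\re z\ge0$, $z\ne0$, put $\rho=\max\{|z|,1/|z|\}$. Then
\[
|F(\Phi_1(z))-F(\Phi_2(z))|\le Cb\,\|\mu_1-\mu_2\|_*^{\theta_0}\,\rho^{-a/2}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\mu_1-\mu_2$. Expanding $z^\alpha=e^{\alpha\ln z}$ gives
\[
|\Phi_\nu(z)|\le\|\nu\|_*e^{2|\ln z|}\le e^\pi\rho^2\|\nu\|_* ,
\]
so the left-hand side in the lemma is at most $be^\pi\rho^2\|\nu\|_*$. It is also at most $3b\rho^{-a}$. For $|z|\le1$ this follows from $|\Phi_\nu(z)|\le2|z|^a$, and for $|z|\ge1$ from Lemma~\ref{lem:Phi}(2) and the bound on $sF(s)$. Take the geometric mean of the two bounds with weights $\theta_0$ and $1-\theta_0$.
\end{proof}

\begin{theorem}[Optimality]\label{thm:optimal}
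Fix $A$ and $u_0\in D(A)$ in \eqref{eq:linear}, and write $u_\mu$ for the solution. If $\mu,\tilde\mu\in\cP_a$ coincide on $[0,a)$, then
\begin{equation}\label{eq:forward}
\sup_{t\ge0}\|u_\mu(t)-u_{\tilde\mu}(t)\|\le C\|\mu-\tilde\mu\|_*^{\theta_0}.
\end{equation}
Suppose that $\mu$ is bounded below by a positive multiple of Lebesgue measure on some interval in $[a,1]$. Then for every small $\eps$ there are $\tilde\mu\in\cP_a$, differing from $\mu$ only on that interval and with $\sup_t\|u_\mu-u_{\tilde\mu}\|\le\eps$, of each of the following kinds:
\begin{itemize}
\item[(1)] $W_1(\mu,\tilde\mu)\ge c/L$ and $W_1(\mu^\sharp,\tilde\mu^\sharp)\ge c/L$;
\item[(2)] for a given $l\ge1$, $\|\mu-\tilde\mu\|_{C^l}\le1$ and $\|\mu-\tilde\mu\|_{L^2}\ge cL^{-l}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda\ge\lambda_1$ and $F(s)=1/(s+\lambda)$. The difference of the two functions $E(t;\lambda)$ has the transform $-\lambda z^{-1}(F(\Phi_\mu)-F(\Phi_{\tilde\mu}))$. Lemma~\ref{lem:forward} applies with $b=\max\{1,\lambda_1^{-2}\}$. The majorant $|z|^{-1}\rho^{-a/2}$ decreases in $|z|$ and is integrable along the imaginary axis. Invert the transform on $\re z=\gamma$ and let $\gamma\to0$. This bounds the difference by $C\lambda\|\mu-\tilde\mu\|_*^{\theta_0}$ for all $t$, and the spectral theorem gives \eqref{eq:forward}.

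Take $\psi_N$ from Lemma~\ref{lem:osc} on the given interval, with $N\ge3$. Put $\tilde\mu=\mu+c_0N^{-l}\psi_N$, where $c_0>0$ is small and $l=0$ in case (1). Then $\tilde\mu$ is positive and has the same moments $m_0,m_1,m_2$ as $\mu$. By \eqref{eq:forward} the solutions differ by at most $C2^{-\theta_0N}$, which is at most $\eps$ for some $N\le CL$.

Lemma~\ref{lem:osc} gives (2) and the first inequality in (1). The second follows from the first, because $\tilde\mu^\sharp-\mu^\sharp=\alpha^2(\tilde\mu-\mu)/m_2(\mu)$ and $\alpha^{-2}$ is Lipschitz on $[a,1]$.
\end{proof}

These examples also belong to the class of Assumption~\ref{ass:F}, since $E(t;1)\cos x_1$ is a classical solution of $\Dmu u=\Delta u$.

\begin{remark}
In the setting of Lemma~\ref{lem:linear}, Theorems~\ref{thm:main} and~\ref{thm:optimal} give, for probability measures on $[a,1]$,
\[
c\|\mu_1-\mu_2\|_*^{1/\theta}\le\|h_1-h_2\|_{L^1(0,T)}\le C\|\mu_1-\mu_2\|_*^{\theta_0}.
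\]
Thus the trace and the moment sequence are H\"older equivalent. In particular the exponent for $m$-term models must be of order $1/m$. To see this, take for $\mu_1,\mu_2$ the positive and negative parts of
\[
4^{1-m}\sum_{i=0}^{2m-1}(-1)^i\binom{2m-1}i\delta_{a+ir}
\]
with $r$ small. Then $W_1(\mu_1,\mu_2)\ge r$, while $\|\mu_1-\mu_2\|_*\le C_mr^{2m-1}$.
\end{remark}

\section{Determining $\mu$ from a boundary excitation}\label{sec:boundary}

Let $\Omega\subset\mathbb R^d$ be a bounded, connected, smooth domain. Let $\cL u=\nabla\cdot(\mathbf a\nabla u)-Vu$, where $\mathbf a$ is symmetric and positive definite, $V\ge0$, and both are smooth on $\overline\Omega$. Consider
\begin{equation}\label{eq:bvp}
\Dmu u=\cL u\ \text{ in }\Omega,\qquad u(\cdot,0)=0,\qquad u=g(t)\phi(x)\ \text{ on }\partial\Omega,
\end{equation}
with data $h(t)=u(x_0,t)$ at a point $x_0\in\Omega$. Here $\phi\ge0$ is smooth and not identically zero. The input $g\in L^2(0,\infty)$ is nonnegative and has $0$ in its support. The solution is flat at the sensor at $t=0$, so Theorem~\ref{thm:main} does not apply.

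Let $U(\cdot;s)$ solve $sU=\cL U$ with $U=\phi$ on $\partial\Omega$, and put $F(s)=U(x_0;s)$. As usual we define the solution of \eqref{eq:bvp} by its Laplace transform, so that
\begin{equation}\label{eq:transfer}
\hat h(z)=\hat g(z)\,F(\Phi(z)),\qquad\re z>0 .
\end{equation}
The experiment of \cite{RZ} has $F(s)=\sinh((1-x_0)\sqrt s)/\sinh\sqrt s$.

\begin{lemma}\label{lem:F}
$F$ is holomorphic near $\{\re s\ge0\}$, and $|F(s)|+|F'(s)|\le Ce^{-c\sqrt{|s|}}$ on that set. On $[0,\infty)$ the function $-F'$ is positive and decreasing, and $-F'(s)=e^{-o(s)}$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $A=-\cL$ with Dirichlet conditions. Then $U(\cdot;s)=U(\cdot;0)-s(s+A)^{-1}U(\cdot;0)$. This is holomorphic off the spectrum of $-A$, and bounded in $L^2(\Omega)$ for $|\arg s|\le5\pi/6$.

For such $s$ with $|s|\ge1$ we use a weight of Agmon type,
\[
\chi=\exp\bigl(\beta\sqrt{|s|}\operatorname{dist}(x,\partial\Omega)\bigr)-1 .
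\]
Multiply the equation by $\chi^2\overline U$ and integrate by parts. Since $|sy_1+y_2|\ge c(|s|y_1+y_2)$ for $y_1,y_2\ge0$, the gradient terms can be absorbed, and
\[
|s|\int\chi^2|U|^2\le C\int|\nabla\chi|^2|U|^2\le C\beta^2|s|\int(\chi+1)^2|U|^2 .
\]
For a small fixed $\beta$ this gives $\int\chi^2|U|^2\le C$. So the $L^2$ norm of $U$ on a small ball about $x_0$ is at most $Ce^{-c\sqrt{|s|}}$. Interior regularity and $\cL^kU=s^kU$ give a bound of the same form for $F(s)$. Cauchy's estimate gives one for $F'(s)$ in $|\arg s|\le3\pi/4$.

For $s\ge0$ the maximum principle gives $(-\partial_s)^kU=k!(s+A)^{-k}U>0$ in $\Omega$. Hence $-F'(s)=\int e^{-st}\,d\varrho(t)$ for a finite, nonzero, positive measure $\varrho$ on $[0,\infty)$. Suppose that $\varrho([0,t_0))=0$ for some $t_0>0$. Then $F'(\zeta^{3/2})$ would be bounded in $\re\zeta>0$ and would decay faster than every exponential along the positive axis. By the Phragm\'en--Lindel\"of principle it would vanish identically, which is false. Thus $-F'(s)\ge c(t_0)e^{-t_0s}$ for every $t_0>0$.
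\end{proof}

Only this lemma and \eqref{eq:transfer} are used below. The results therefore also hold for the boundary flux $-u_x(1,t)$ in \cite{RZ}, where $F(s)=\sqrt s/\sinh\sqrt s$. Since $F$ is bounded, Plancherel's theorem gives $\|h\|_{L^2(0,\infty)}\le C\|g\|_{L^2}$ for every finite positive measure $\mu$.

\begin{lemma}\label{lem:upper}
Let $T<\infty$, and let $\mu_1,\mu_2$ be positive measures of mass at most $K$ with $\|h_1-h_2\|_{L^2(0,T)}\le\eps$. Put $N=\lceil L/\ln L\rceil$. Then, uniformly in the measures as $\eps\to0$,
\[
|m_k(\mu_1-\mu_2)|\le k!\,e^{-L+o(L)}\qquad\text{for }k<N .
\]
\end{lemma}

\begin{proof}
Put $\nu=\mu_1-\mu_2$ and $w_0=\ln(L/T)$. Let $z=e^w$ with $w\in[w_0,w_0+1]$. Splitting the Laplace integral at $T$ gives
\[
|\hat h_1(z)-\hat h_2(z)|\le\eps+Ce^{-zT}\le C\eps .
\]
Since $g\ge0$ and $0\in\operatorname{supp}g$, we have $\hat g(z)\ge e^{-o(L)}$. Also $0\le\Phi_j(z)\le Kz\le CL$. By \eqref{eq:transfer}, Lemma~\ref{lem:F} and the mean value theorem, $|\Phi_\nu(e^w)|\le e^{-L+o(L)}$.

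Let $P(w)=\sum_{k<N}m_k(\nu)w^k/k!$. We have $N!=e^{L+o(L)}$ and $N\ln(w_0+2)=o(L)$. So on the same interval
\[
|\Phi_\nu(e^w)-P(w)|\le2Ke^ww^N/N!\le e^{-L+o(L)},
\]
and hence $|P|\le e^{-L+o(L)}$ there. Theorem~\ref{thm:bernstein} extends this bound to the disc $|w|\le1$, at the cost of a factor $(4w_0+8)^N=e^{o(L)}$. Cauchy's estimate completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $T<\infty$ and $N\ge3$. If $\mu_1,\mu_2\in\cP_a$ have the same moments $m_k$ for $k<N$, then
\[
\|h_1-h_2\|_{L^2(0,T)}\le(C\ln N)^N/N!=e^{-(1+o(1))N\ln N}.
\]
\end{lemma}

\begin{proof}
Let $\re z=1$ and $r=|z|$. Taylor's formula for $e^{\alpha\ln z}$ gives
\[
|\Phi_1(z)-\Phi_2(z)|\le2r(\ln r+2)^N/N! .
\]
By Lemmas~\ref{lem:Phi}(2) and~\ref{lem:F},
\[
|F(\Phi_1(z))-F(\Phi_2(z))|\le\frac C{N!}\,r(\ln r+2)^Ne^{-cr^{a/2}} .
\]
For $r\le N^{4/a}$ the right-hand side is at most $(C\ln N)^N/N!$. For larger $r$ we have $N\le r^{a/4}$, and it is at most $C/N!$. Plancherel's theorem on the line $\re z=1$ now bounds $\|e^{-t}(h_1-h_2)\|_{L^2(0,\infty)}$, and hence the norm in the lemma.
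\end{proof}

For $0<T\le\infty$ define the modulus of continuity
\[
\omega_T(\eps)=\sup\bigl\{W_1(\mu_1,\mu_2):\ \|h_1-h_2\|_{L^2(0,T)}\le\eps\bigr\},
\]
the supremum being over all probability measures on $[0,1]$. Fix $K\ge2$ and $l\ge1$. Let $\omega_{T,l}(\eps)$ be the corresponding supremum of $\|\mu_1-\mu_2\|_{L^2(0,1)}$ over nonnegative weights with $\|\mu_j\|_{C^l[0,1]}\le K$. The weights considered in \cite{RZ} correspond to $l=1$.

\begin{theorem}[The modulus of continuity]\label{thm:boundary}
Let $L=\ln(1/\eps)$. As $\eps\to0$,
\begin{align*}
\omega_T(\eps)&=\Bigl(\frac\pi2+o(1)\Bigr)\frac{\ln L}L,&
\omega_{T,l}(\eps)&\asymp\Bigl(\frac{\ln L}L\Bigr)^l&&\text{if }T<\infty,\\
\omega_\infty(\eps)&\asymp\frac1L,&
\omega_{\infty,l}(\eps)&\asymp\frac1{L^l}.
\end{align*}
\end{theorem}

\begin{proof}
Write $\nu=\mu_1-\mu_2$ and fix $\delta\in(0,1)$.

\emph{Upper bounds for $T<\infty$.} Let $n=\lfloor(1-\delta)L/\ln L\rfloor$. Then $n!\le e^{(1-\delta)L}$, so Lemma~\ref{lem:upper} gives
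\[
\max_{k\le n}|m_k(\nu)|\le e^{-\delta L+o(L)}.
\]
It follows that $\|\nu\|_*\le C2^{-n}$, and Lemma~\ref{lem:convert}(2) bounds $\omega_{T,l}$. Since $20^n=e^{o(L)}$, inequality \eqref{eq:favard} gives
\[
\omega_T(\eps)\le\frac\pi{2(n+1)}+e^{-\delta L+o(L)} .
\]
As $\delta$ is arbitrary, this is the asserted upper bound.

\emph{Lower bounds for $T<\infty$.} Now let $n=\lceil(1+\delta)L/\ln L\rceil$ and $q=\lfloor\sqrt n\rfloor$. For $0\le i<2n$ put $\vartheta_i=\pi i/n$, and place the mass $\sin^{2q}\vartheta_i$ at $\alpha_i=(1+\cos\vartheta_i)/2$. Let $\mu_1$ and $\mu_2$ be the normalized sums over even and odd $i$ respectively.

We have $\sum_i(-1)^iQ(\vartheta_i)=0$ for every trigonometric polynomial $Q$ of degree less than $n$. So the two normalizing constants are equal, and $m_k(\nu)=0$ for $k<n-2q$.

For fixed $\gamma>0$, the points $\vartheta_i$ at distance more than $\gamma$ from $\{\pi/2,3\pi/2\}$ carry a total weight of at most $2n\cos^{2q}\gamma$, which tends to $0$. The normalizing constant is at least $\cos^{2q}(\pi/n)$, which tends to $1$. Hence both measures concentrate at $\alpha=\frac12$, and they belong to $\cP_{1/4}$ for large $n$. Lemma~\ref{lem:lower} shows that their traces differ by at most $\eps$ when $\eps$ is small.

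Near $\alpha=\frac12$ the atoms of $\mu_1$ and $\mu_2$ alternate, with spacing asymptotic to $\pi/(2n)$. Testing with $f=\operatorname{dist}(\cdot,\operatorname{supp}\mu_2)$ gives
\[
W_1(\mu_1,\mu_2)\ge(1-o(1))\frac\pi{2n}.
\]
Letting $\delta\to0$ yields the lower bound for $\omega_T$.

For $\omega_{T,l}$ take
\begin{equation}\label{eq:pair}
\mu_1=1,\qquad\mu_2=1+c_0N^{-l}\psi_N,
\end{equation}
with $\psi_N$ from Lemma~\ref{lem:osc} on $[\frac12,1]$ and $c_0$ small. These measures belong to $\cP_{1/2}$. Apply Lemma~\ref{lem:lower} with $N=\lceil2L/\ln L\rceil$.

\emph{The case $T=\infty$.} For $z=2^{-j}$ we have
\[
|\hat h_1(z)-\hat h_2(z)|\le2^{j/2}\eps,\qquad \hat g(z)\ge\hat g(1)>0,\qquad \Phi_1(z),\Phi_2(z)\in[0,K].
\]
By \eqref{eq:transfer} and Lemma~\ref{lem:F}, $|\Phi_\nu(2^{-j})|\le C2^j\eps$. Lemma~\ref{lem:star}(2) gives $\|\nu\|_*\le C\eps^c$, and Lemma~\ref{lem:convert} gives both upper bounds.

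For the lower bounds use \eqref{eq:pair}, with $l=0$ in the case of $\omega_\infty$. Lemma~\ref{lem:forward} with $a=\frac12$ and Plancherel's theorem give $\|h_1-h_2\|_{L^2(0,\infty)}\le C2^{-\theta_0N}$. This is at most $\eps$ for some $N\le CL$, and Lemma~\ref{lem:osc} completes the proof.
\end{proof}

The weights \eqref{eq:pair} are smooth and positive on $[0,1]$, so the lower bounds that they give hold within the class of \cite{RZ}.

\begin{remark}
Some questions remain. Our observations begin at $t=0$, and we do not know the modulus of continuity for data on an interval $(T_1,T_2)$ with $T_1>0$. Theorem~\ref{thm:boundary} assumes that the medium is known, and the sharp rate for \eqref{eq:bvp} with unknown $\cL$ is open. We have not determined the best exponent $\theta$ in Theorem~\ref{thm:main}, or the asymptotic constant for $\omega_\infty$.
\end{remark}

\section*{Appendix}
\setcounter{theorem}{0}
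\renewcommand{\thetheorem}{A.\arabic{theorem}}

We state here the classical results used above. The first two can be found in \cite[Chapters 7 and 4]{DL}.

\begin{theorem}[Favard, Jackson]\label{thm:jackson}
\leavevmode
\begin{itemize}
\item[(1)] If $\operatorname{Lip}f\le1$ on $[0,1]$, there is a polynomial $p$ of degree at most $n$ with $|f-p|\le\pi/(4(n+1))$ on $[0,1]$.
\item[(2)] If $f\in C^l(I)$ and $n\ge l$, there is a polynomial $p$ of degree at most $n$ with $|f-p|\le Cn^{-l}\|f\|_{C^l(I)}$ on $I$.
\item[(3)] For $n\ge1$ there is an even trigonometric polynomial $\mathcal K_n$ of degree at most $n$, with integral $1$ over $[-\pi,\pi]$, such that $0\le\mathcal K_n(t)\le Cn(1+n|t|)^{-4}$ for $|t|\le\pi$.
\end{itemize}
\end{theorem}

\begin{theorem}[Bernstein]\label{thm:bernstein}
Let $p$ have degree at most $n$ and let $I$ be a real interval. If $\zeta\in\mathbb C$ is within distance $R$ of both endpoints of $I$, then $|p(\zeta)|\le(4R/|I|)^n\|p\|_{L^\infty(I)}$.
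\end{theorem}

For the next result see \cite[Theorem 6.3.1]{Ran}. The uniformity in $f$ follows from the uniform boundedness principle.

\begin{theorem}[Bernstein--Walsh]\label{thm:walsh}
Let $S\subset\mathbb C$ be compact with connected complement, and let $D\supset S$ be open. There are $C,c>0$ such that for every bounded holomorphic $f$ on $D$ and every $n$, some polynomial $p$ of degree at most $n$ satisfies $\sup_S|f-p|\le Ce^{-cn}\sup_D|f|$.
\end{theorem}

The last result is the solution of the truncated Hausdorff moment problem \cite[Chapter III]{KN}.

\begin{theorem}\label{thm:hausdorff}
Real numbers $s_0,\dots,s_{2q}$ are the moments of a positive measure on $[b_1,b_2]$ if and only if the matrices
\[
(s_{i+j})_{i,j=0}^{q}\qquad\text{and}\qquad
\bigl((b_1+b_2)s_{i+j+1}-s_{i+j+2}-b_1b_2s_{i+j}\bigr)_{i,j=0}^{q-1}
\]
are positive semidefinite. The measure can then be chosen with at most $q+1$ atoms.
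\end{theorem}

\end{document}
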